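# The upper bound theorem for even-dimensional flag spheres with many vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the upper bound conjecture for flag homology spheres of dimension $2r$, including its equality case, for all $r\ge2$ and all vertex numbers $n\ge r^C$, where $C$ is an absolute constant. We also prove the Nevo–Petersen conjecture for nearly extremal spheres, and sharp bounds for even-dimensional flag manifolds. The proof uses the stability method that Adamaszek and Hladký introduced to study flag 3-manifolds.

## 1. Introduction

A simplicial complex is *flag* if its faces are the cliques of its graph. Write $f_i$ for the number of $i$-dimensional faces and $\gamma_k$ for Gal's $\gamma$-numbers (see Section 2). Throughout, $r\ge2$. Let $J_r(n)$ be the join of $r$ cycles with $n$ vertices in total and lengths as equal as possible. Its even-dimensional counterpart is the flag $2r$-sphere
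$$J_r^*(n)=S^0*J_r(n-2).$$

A pure complex is *semi-Eulerian* if the link of each nonempty face has the Euler characteristic of the sphere of the same dimension. It is *Eulerian* if this also holds for the empty face. Closed homology manifolds are semi-Eulerian. Homology spheres and odd-dimensional closed homology manifolds are Eulerian.

Call $S*K_2*\dots*K_r$ a *Turán join* if

- $S$ is a flag Eulerian 2-complex,
- each $K_i$ is a disjoint union of cycles of length at least 4, and
- the numbers $f_0(S)-2,f_0(K_2),\dots,f_0(K_r)$ differ by at most one.

If a Turán join is a homology manifold, then its factors, being links, are a 2-sphere and single cycles.

**Conjecture** (Adamaszek–Hladký [3, Conjecture 18]; equality case by Zheng [13], see also [15]). *Every flag homology $2r$-sphere $M$ with $n$ vertices satisfies $f_i(M)\le f_i(J_r^*(n))$ for $1\le i\le 2r$. Equality for some $i$ holds only for Turán joins.*

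The inequalities would follow from the conjecture of Nevo and Petersen [11] that the $\gamma$-vector of a flag homology sphere is the $f$-vector of a balanced complex.

### Previous results

In odd dimensions the conjectured maximizer is $J_r(n)$ [9, 11]. Adamaszek and Hladký [2] used graph stability to describe dense flag 3-manifolds. For large $n$, Adamaszek [1] proved the edge bound for all odd-dimensional flag manifolds, and Adamaszek and Hladký [3] bounded all their $f$- and $\gamma$-numbers. The threshold for $n$ in [3] comes from the graph removal lemma. Zheng [13, 14] settled dimensions 3 and 5 for all $n$.

In even dimensions, Gal [6] proved the inequalities for 4-spheres by real-rootedness, which he showed fails in higher dimensions. Novik and Zheng [12] give an edge bound for 4-dimensional flag Eulerian complexes. To my knowledge, the conjecture was open in every even dimension $2r\ge6$, even for edges and large $n$. The survey [15] calls it "wide open".

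### New results

There is an absolute constant $C$ for which the next three statements hold.

**Theorem 1.** *Let $M$ be a flag Eulerian complex of dimension $2r$, for example a flag homology sphere, with $n\ge r^C$ vertices. Then*
$$f_i(M)\le f_i(J_r^*(n))\quad(1\le i\le2r),\qquad \gamma_k(M)\le\gamma_k(J_r^*(n))\quad(2\le k\le r).$$
*Equality holds in any one of these inequalities if and only if $M$ is a Turán join.*

**Theorem 2.** *Let $M$ be as in Theorem 1, and suppose that $\gamma_k(M)\ge(1-r^{-C}/n)\,\gamma_k(J_r^*(n))$ for some $2\le k\le r$. Then $\gamma(M)$ is the $f$-vector of a balanced flag complex.*

**Corollary 3.** *Let $M$ be a flag Eulerian complex of dimension $2r-1$ with $n\ge r^C$ vertices. Then its $f$- and $\gamma$-numbers are at most those of $J_r(n)$. If $M$ is a homology manifold and*
$$f_{2r-1}(M)\ge f_{2r-1}(J_r(n))-r^{-C}(n/r)^{r-1},$$
*then $M$ is a join of $r$ cycles.*

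This extends the inequalities of [3] to Eulerian complexes and makes their threshold polynomial in the dimension. For $n\ge r^C$ it also proves a conjecture that Zheng posed in [14] and proved there for $r=2,3$.

**Theorem 4.** *Let $M$ be a flag semi-Eulerian complex of dimension $2r$, for example a flag triangulation of any closed manifold, with $n\ge n_0(r)$ vertices. Then $f_i(M)\le f_i(J_r^*(n))$ for $1\le i\le r-1$. If $(-1)^r(\chi(M)-2)\le0$, this holds for all $1\le i\le2r$. In each case equality holds only for Turán joins.*

We do not compute $C$, and we do not settle the conjecture for $n<r^C$.

### Method

The key idea comes from [2]. The Dehn–Sommerville relations leave few $(r+1)$-cliques, so a dense flag sphere is close to a complete $r$-partite graph.

In odd dimensions one goes on to show that nearly extremal manifolds are joins. In even dimensions this is false. Let $D_1,D_2$ be equally large discs, each obtained from the cone over a long cycle by subdividing one interior edge. Then $\partial(D_1*D_2)$ is a flag 4-sphere that is not a join, and it has only one edge fewer than $J_2^*(n)$.

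We therefore use stability only to find a partition in which most vertices are adjacent to everything outside their own part (Section 4). From such a partition we obtain an exact combinatorial formula for the whole $\gamma$-vector (Section 3).

## 2. Preliminaries

We identify a flag complex with its graph. Let $c_j(G)$ be the number of $j$-cliques of $G$, so that $c_j=f_{j-1}$, and put $c(G;x)=\sum_jc_jx^j$. In a flag complex, the link of a face is induced on the common neighbours of its vertices.

In a semi-Eulerian complex, links of nonempty faces are Eulerian and each ridge lies in exactly two facets. In a flag Eulerian 2-complex, each vertex link is a nonempty triangle-free 2-regular graph, so it has at least four vertices and four edges.

The Dehn–Sommerville relations [7] say that an Eulerian complex with facets of size $s$ satisfies
$$c(-1-x)=(-1)^sc(x).\tag{1}$$
Put $y=x(1+x)$, so that $(1+2x)^2=1+4y$. By (1), $c(x)$ is a polynomial in $y$ if $s$ is even, and $1+2x$ times a polynomial in $y$ if $s$ is odd. In particular, an Eulerian 2-complex with $m$ vertices has $c(x)=(1+2x)(1+(m-2)y)$, and so has $3(m-2)$ edges.

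Put $d=2r+1$. For any graph $G$, define $\gamma_k(G)$ by the power series identity
$$c(G;x)=\sum_{k\ge0}\gamma_k\,y^k(1+2x)^{d-2k}.\tag{2}$$
For an Eulerian complex of dimension $2r$, (1) gives $\gamma_k=0$ for $k>r$, and $(\gamma_0,\dots,\gamma_r)$ is Gal's $\gamma$-vector. The $\gamma$-vector of an Eulerian complex of dimension $2r-1$ equals that of its suspension.

For $1\le k\le r+1$ we have
$$\gamma_k=c_k-\bigl(2d-3(k-1)\bigr)c_{k-1}+\sum_{i=2}^k\alpha_{k,i}\,c_{k-i},\qquad|\alpha_{k,i}|\le(4d)^i.\tag{3}$$
To see this, substitute $z=y/(1+2x)^2$ in (2). This gives
$$\sum_k\gamma_kz^k=\sum_jc_jz^j\left(\frac{1-\sqrt{1-4z}}{2z}\right)^{j}\left(\sqrt{1-4z}\right)^{d-j}.$$
The two bracketed series begin $1+z$ and $1-2z$, and their $i$th coefficients have absolute value at most $4^i$. So the $i$th coefficient of a product of $d$ of them has absolute value at most $\binom{d+i-1}{i}4^i\le(4d)^i$.

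Let $e_k$ denote the elementary symmetric polynomial. Every Turán join on $n$ vertices, including $J_r^*(n)$, has $c(x)=(1+2x)\prod_i(1+n_iy)$, where the $n_i$ are as equal as possible and sum to $n-2$. Hence its $\gamma$-numbers are
$$t_k:=e_k(n_1-4,\dots,n_r-4).$$
This is the number of $k$-cliques in the $r$-partite Turán graph on $n-2d$ vertices.

## 3. An exact formula for the γ-vector

Let $V_1,\dots,V_r$ partition the vertices of a graph. A vertex of $V_i$ is *full* if it is adjacent to every vertex outside $V_i$. Let $P_i$ be the set of full vertices of $V_i$, and let $Y_i=V_i\setminus P_i$. The partition is *good* if $|P_i|\ge3|Y_i|+12$ for every $i$.

**Lemma 5.** *Let $M$ be a flag semi-Eulerian complex of dimension $2r-1$ or $2r$ with a good partition. Then every $P_i$ contains an edge.*

*Proof.* Choose $p_i\in P_i$ adjacent to no vertex of $Y_i$ that has at most two neighbours in $P_i$. This excludes at most $2|Y_i|$ choices. Extend the clique $\{p_1,\dots,p_r\}$ to a facet $\sigma$.

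The ridge $\sigma\setminus\{p_i\}$ has exactly two common neighbours. If $\sigma\cap V_i=\{p_i\}$, all vertices of $P_i$ would be common neighbours. If $\sigma\cap V_i=\{p_i,w\}$ with $w\in Y_i$, then $w$ has at least three neighbours in $P_i$, and these would be common neighbours. So $\sigma\cap V_i$ either is an edge in $P_i$ or has at least three vertices. This finishes the case $|\sigma|=2r$.

If $|\sigma|=2r+1$, we may assume that $\sigma\cap V_i$ is an edge in $P_i$ for each $i\ge2$. The link $S$ of $\sigma\setminus V_1$ is an Eulerian 2-complex. Its vertices are those of $V_1$ and, say, $s$ others. Each vertex of $P_1$ has degree at least $s'=\max(4,s)$ in $S$. If $P_1$ were independent, counting edges would give $s'|P_1|\le3(|V_1|+s-2)$. Then
$$4(|P_1|-3)\le s'(|P_1|-3)<3|P_1|+3|Y_1|,$$
contradicting goodness. ∎

**Proposition 6.** *Let $M$ be a flag semi-Eulerian complex of dimension $2r$ with $n$ vertices and a good partition.*

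1. *There is an $r$-partite graph $H_0$ on $n-2d$ vertices, containing an $r$-clique, such that $\gamma_k(M)=c_k(H_0)$ for $0\le k\le r$.*
2. *For $2\le k\le r$ we have $\gamma_k(M)\le t_k$. Equality for some such $k$ forces $M$ to be a Turán join.*

*Proof.* (1) Choose edges $\tau_i\subseteq P_i$. Their union is a ridge, whose link consists of two nonadjacent vertices $u,v$. Put $U_i=V_i\setminus\{u,v\}$. For $I\subseteq[r]$, let $M_I$ be the link of $\bigcup_{j\notin I}\tau_j$. Its facets have size $2|I|+1$.

We claim that $M_I$ is induced on $\{u,v\}\cup\bigcup_{i\in I}U_i$. These vertices lie in the link because the $\tau_j$ consist of full vertices. Conversely, suppose a vertex of the link lies in $V_j$ with $j\notin I$. It is adjacent to both ends of $\tau_j$, and by fullness to both ends of every other $\tau_i$. So it is $u$ or $v$.

Let $\varphi_I(x)=\sum_\sigma x^{|\sigma|}$, summed over the faces $\sigma$ with $\{i:\sigma\cap U_i\ne\emptyset\}=I$. By the claim and Möbius inversion,
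$$\varphi_I(x)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}c(M_J;x).$$
(This inversion is in the spirit of the local $\gamma$-vectors of Athanasiadis [4].)

Let $H$ be the $r$-partite graph on $U_1\cup\dots\cup U_r$ formed by the edges of $M$ between different parts. By definition, $\varphi_I$ is divisible by $x^{|I|}$. Its coefficient of $x^{|I|}$ is the number $\eta_I$ of cliques of $H$ meeting exactly the parts indexed by $I$.

Suppose $I\ne[r]$. Then every $M_J$ with $J\subseteq I$ is Eulerian, so (1) gives $\varphi_I(-1-x)=-\varphi_I(x)$. Thus $\varphi_I$ is also divisible by $(1+x)^{|I|}$ and by $1+2x$. Its degree is at most $2|I|+1$, so
$$\varphi_I=\eta_I(1+2x)y^{|I|}.$$
For $I=[r]$ this identity holds trivially modulo $x^{r+1}$. Summing over $I$ gives
$$c(M;x)\equiv(1+2x)\,c(H;y)\pmod{x^{r+1}}.$$

Each $U_i$ has at least ten full vertices. Delete four of them from each part of $H$ to obtain $H_0$. This graph has $n-2d$ vertices and contains an $r$-clique. A clique of $H$ consists of a clique of $H_0$ together with at most one deleted vertex from each part that this clique misses. Therefore
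$$(1+2x)\,c(H;y)=(1+2x)\sum_kc_k(H_0)y^k(1+4y)^{r-k}=\sum_kc_k(H_0)y^k(1+2x)^{d-2k}.$$
Comparing with (2) proves part 1.

(2) We have
$$c_k(H_0)\le e_k(|U_1|-4,\dots,|U_r|-4)\le t_k.$$
All parts of $H_0$ are nonempty and $2\le k\le r$. So equality in the first inequality forces $H_0$, and hence $H$, to be complete $r$-partite. Equality in the second forces the $|U_i|$ to differ by at most one, since otherwise moving a vertex from a largest part to a smallest part increases $e_k$.

Assume equality, and put $K_i=M[U_i]$. Then $M$ contains $K_1*\dots*K_r$, and each $K_i$ contains the edge $\tau_i$. Since $M$ has no clique of size $2r+2$, we may assume that $K_2,\dots,K_r$ are triangle-free.

Let $i\ge2$ and $w\in U_i$. The link of $w$ in $M_{\{i\}}$ is 2-regular with at least four edges, and each of these edges contains $u$ or $v$. So $w$ is adjacent to both $u$ and $v$. Hence $K_i$ is the link of $u$ in $M_{\{i\}}$, which is a disjoint union of cycles of length at least 4. Thus $M=M_{\{1\}}*K_2*\dots*K_r$ is a Turán join. ∎

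## 4. Finding a good partition

In this section $G$ is an arbitrary graph on $n$ vertices. Put
$$N=n/r,\qquad T_j=\binom rjN^j\quad(0\le j\le r),\qquad T_{r+1}=N^{r+1}.$$
Then
$$T_{j-s}\le(r/N)^s\,T_j\qquad(0\le s\le j\le r+1).\tag{4}$$

We write $O^*(Z)$ for a quantity of absolute value at most $r^AZ$, where $A$ is an absolute constant. We write $Z'\lesssim Z$ for $Z'\le r^AZ$. From now on,
$$\varepsilon=r^{-C_0}\qquad\text{and}\qquad N\ge\varepsilon^{-4},$$
where the absolute constant $C_0$ is large compared with the finitely many exponents $A$ below. Those exponents do not depend on $C_0$. For $\delta\le\varepsilon$, a product of at most $r$ factors $1+O^*(\delta)$ is again $1+O^*(\delta)$.

The arguments of $e_k$ in the definition of $t_k$ are within 6 of $N$ and sum to $n-2d$. Expanding around $N$ gives
$$t_k=T_k-2d\binom{r-1}{k-1}N^{k-1}+O^*(T_k/N^2).\tag{5}$$

### 4.1 The Moon–Moser identity

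We use the counting argument of Moon and Moser [10], keeping its error terms. Regard each vertex as nonadjacent to itself. For a clique $Q$, let $D(Q)$ be its number of common neighbours, and let $\nu(Q)$ be the number of vertices nonadjacent to at least two members of $Q$. When $j\ge1$ and $c_j>0$, put
$$\rho_j=(j+1)c_{j+1}/c_j,\qquad\theta_j=(n-\rho_j)/j.$$
Thus $\rho_j$ is the mean of $D$ over the $j$-cliques.

For a $j$-clique $Q$, counting the contribution of each vertex gives
$$\sum_{v\in Q}D(Q\setminus\{v\})=n+(j-1)D(Q)-\nu(Q).$$
Summed over $Q$, the left side becomes the sum of $D(S)^2$ over the $(j-1)$-cliques $S$. Hence, for $j\ge2$ and $c_j>0$,
$$\sum_{|Q|=j}\nu(Q)+\sum_{|S|=j-1}\bigl(D(S)-\rho_{j-1}\bigr)^2=j(j-1)(\theta_{j-1}-\theta_j)\,c_j.\tag{6}$$
In particular, $\theta_j$ is nonincreasing in $j$.

Put $a_j=c_j/T_j$, so that $a_0=a_1=1$. For $1\le j<r$ with $c_j>0$,
$$a_{j+1}=q_ja_j,\qquad\text{where }q_j=1+\frac{j(N-\theta_j)}{(r-j)N}.$$
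Once some $q_j$ exceeds 1, so do all later ones. Also, if $c_r>0$, then $\theta_j\ge\theta_r=N-\rho_r/r$. Consequently
$$\max_{j\le r}a_j=\max(1,a_r),\qquad\text{and}\qquad q_j\le1+\rho_r/N\ \text{ if }c_r>0.\tag{7}$$

### 4.2 Rough stability

Given a partition, an *inside edge* is an edge within a part. A *missing pair* is a nonadjacent pair of vertices in different parts. Both are called *wrong pairs*.

**Lemma 7.** *Put $\lambda=1+c_{r+1}/N^r$. Suppose that $\lambda\le\varepsilon N$ and that $\gamma_k(G)\ge t_k-T_k/N$ for some $2\le k\le r$. Then $a_j=1+O^*(\lambda/N)$ for all $j\le r$. Moreover, $G$ has a partition into $r$ parts of size $N+O^*(\sqrt{\lambda N})$ with $O^*(\lambda N)$ wrong pairs.*

*Proof.* If $a_r\ge1$, then $\rho_r\le(r+1)\lambda$. So in all cases (7) gives $a_j\le1+O^*(\lambda/N)\le2$ for $j\le r$. Now (3), (4) and (5) give $a_k\ge1-O^*(1/N)$.

If $\theta_{k-1}>N$, then $q_1,\dots,q_{k-1}\le1$, so
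$$a_k\le q_{k-1}\le1-(\theta_{k-1}-N)/(rN).$$
Thus in all cases $\theta_{k-1}\le N+O^*(1)$. By monotonicity, $q_j\ge1-O^*(1/N)$ successively for $j=k-1,\dots,r-1$. Hence $a_r\ge1/2$ and $\rho_r\lesssim\lambda$.

It follows that $\theta_r\ge N-O^*(\lambda)$ and that every $q_j$ is at most $1+O^*(\lambda/N)$. Then $q_1=a_k/(q_2\cdots q_{k-1})\ge1-O^*(\lambda/N)$, so $\theta_1\le N+O^*(\lambda)$. We conclude that
$$\theta_j=N+O^*(\lambda),\qquad a_j=1+O^*(\lambda/N)\qquad(1\le j\le r).$$

Let $\beta(v)$ be the number of vertex triples that contain $v$ and span exactly one edge. The total number of triples spanning exactly one edge is $\sum_{|Q|=2}\nu(Q)$. The mean of $n-\deg v$ is $\theta_1$. So (6) with $j=2$ gives
$$\sum_v\Bigl(\beta(v)+(n-\deg v-N)^2\Bigr)\lesssim\lambda N^2+\lambda^2N\lesssim\lambda N^2.$$

Choose an $r$-clique $Q$ uniformly at random. Each vertex belongs to $Q$ with probability at most $c_{r-1}/c_r\lesssim1/N$. Let $R$ be the set of vertices that do not have exactly one non-neighbour in $Q$. By (6) with $j=r$,
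$$\mathbb E|R|\le\rho_r+r(r-1)(\theta_{r-1}-\theta_r)\lesssim\lambda.$$
So some $Q=\{v_1,\dots,v_r\}$ satisfies
$$N|R|+\sum_i\Bigl(\beta(v_i)+(n-\deg v_i-N)^2\Bigr)\lesssim\lambda N.$$

Put a vertex in $V_i$ if its only non-neighbour in $Q$ is $v_i$, and distribute $R$ arbitrarily. Then $|V_i|$ is within $|R|$ of $n-\deg v_i$, which gives the part sizes. If $\{w,w'\}$ is a wrong pair avoiding $R$ and $w\in V_i$, then $v_i,w,w'$ are distinct and span exactly one edge. So there are at most $n|R|+\sum_i\beta(v_i)\lesssim\lambda N$ wrong pairs. ∎

### 4.3 Sharp stability

We now weigh the surplus of $k$-cliques against the number of $(r+1)$-cliques, as in the supersaturation theorem of Lovász and Simonovits [8].

**Proposition 8.** *Suppose that, for some $2\le k\le r$,*
$$\gamma_k(G)\ge t_k-\varepsilon T_k/N\qquad\text{and}\qquad c_{r+1}(G)\le(r+2+\varepsilon)N^r.$$
*Then $G$ has a partition into $r$ parts of size at least $N/2$ in which at most $N/10$ vertices are not full. In particular, the partition is good, and it remains good after deleting any two vertices.*

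*Proof.* Lemma 7 applies with $\lambda\le r+4$. Put
$$B=\binom{r-1}{k-2},\qquad B'=\binom{r-2}{k-2}.$$
Both $B$ and $\binom rk$ are at most $r^2B'$.

**Step 1: a lower bound on $c_k$.** By (3), (4) and Lemma 7,
$$\gamma_k=c_k-\bigl(2d-3(k-1)\bigr)T_{k-1}+O^*(T_k/N^2).$$
Since $(k-1)\binom r{k-1}=rB$, we have
$$\bigl(2d-3(k-1)\bigr)\binom r{k-1}-2d\binom{r-1}{k-1}=(2d-3r)B=(r+2)B.$$
With (5) and the hypothesis, this gives
$$c_k\ge T_k+\bigl((r+2)B-O^*(\varepsilon B')\bigr)N^{k-1}.\tag{8}$$

**Step 2: counting cliques.** Take the partition $V_1,\dots,V_r$ of Lemma 7. Let $X$ be the set of vertices lying in more than $N^{3/4}$ wrong pairs, so that $|X|\lesssim N^{1/4}$. Put
$$W_i=V_i\setminus X,\qquad W=\bigcup_iW_i,\qquad w_i=|W_i|=N\bigl(1+O^*(N^{-1/2})\bigr).$$
Let $\ell$ and $m$ be the numbers of inside edges and missing pairs within $W$. Both are $O^*(N)$. For $v\in X$, let $p_i(v)$ be the fraction of $W_i$ adjacent to $v$, and let $p(v)=(p_1(v),\dots,p_r(v))$.

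Fix $j\in\{k,r+1\}$ and put $E=T_jN^{-5/4}$. We claim that
$$c_j=e_j(w_1,\dots,w_r)+\left[\ell\binom{r-1}{j-2}-m\binom{r-2}{j-2}\right]N^{j-2}+N^{j-1}\sum_{v\in X}e_{j-1}(p(v))+O^*(E).\tag{9}$$

Call a subset of $W$ a *transversal* if it has at most one vertex in each $W_i$. For $i\le r$ there are at most $2T_i$ cliques of size $i$ and, by Maclaurin's inequality, at most $T_i$ transversals of size $i$. By (4), a given set of $s$ vertices, $1\le s\le4$, therefore lies in $O^*(T_jN^{-s})$ cliques or transversals of size $j$.

Within $W$ there are $O^*(N^{7/4})$ ways to choose two wrong pairs sharing one vertex, and $O^*(N^2)$ ways to choose two disjoint ones. So there are $O^*(E)$ ways to choose two wrong pairs in $W$ together with a $j$-element clique or transversal containing both.

We now count three kinds of $j$-cliques, with the convention $T_i=0$ for $i<0$.

*Transversal cliques.* By the Bonferroni inequalities and the previous paragraph, their number is
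$$e_j(w_1,\dots,w_r)-m\binom{r-2}{j-2}N^{j-2}\bigl(1+O^*(N^{-1/2})\bigr)+O^*(E).$$

*Other cliques in $W$.* All but $O^*(E)$ of these contain exactly one inside edge. Such a clique consists of an edge in some $W_i$ and a $(j-2)$-element transversal avoiding $W_i$. The number of sets of this form is
$$\ell\binom{r-1}{j-2}N^{j-2}\bigl(1+O^*(N^{-1/2})\bigr).$$
Such a set fails to be a clique only if it contains a missing pair, which either meets the edge or avoids it. This affects $O^*\bigl(\ell(N^{3/4}T_{j-3}+NT_{j-4})\bigr)=O^*(E)$ sets.

*Cliques meeting $X$.* There are $O^*(|X|^2T_jN^{-2})=O^*(E)$ cliques with at least two vertices in $X$. There are $O^*(|X|\,\ell\,T_jN^{-3})=O^*(E)$ cliques with a vertex in $X$ and an inside edge in $W$. Each remaining clique consists of some $v\in X$ and a transversal in its neighbourhood. The number of sets of this form is
$$N^{j-1}\sum_{v\in X}e_{j-1}(p(v))\bigl(1+O^*(N^{-1/2})\bigr).$$
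At most $|X|\,m\,T_{j-3}=O^*(E)$ of them fail to be cliques.

Each of the three terms carrying a factor $1+O^*(N^{-1/2})$ has size $O^*(T_jN^{-3/4})$. Dropping these factors therefore costs $O^*(E)$. This proves (9).

**Step 3: comparing the two counts.** Recall that $N^{-1/4}\le\varepsilon$. For $j=r+1$, formula (9) and the hypothesis give
$$\frac\ell N+\sum_{v\in X}\prod_ip_i(v)\le r+2+O^*(\varepsilon).\tag{10}$$
Maclaurin's inequality gives
$$e_k(w_1,\dots,w_r)\le T_k(1-|X|/n)^k=T_k-|X|\binom{r-1}{k-1}N^{k-1}+O^*(T_kN^{-3/2}).$$
So (8), together with (9) for $j=k$, gives
$$(r+2)B\le\frac{B\ell-B'm}{N}+\sum_{v\in X}\left[e_{k-1}(p(v))-\binom{r-1}{k-1}\right]+O^*(\varepsilon B').$$
Add $B$ times (10). The terms $(r+2)B$ and $B\ell/N$ cancel, leaving
$$\frac{B'm}N+\sum_{v\in X}\Delta(v)\lesssim\varepsilon B',\qquad\Delta(v):=\binom{r-1}{k-1}+B\prod_ip_i(v)-e_{k-1}(p(v)).\tag{11}$$

Let $Z$ be the number of failures in $r$ independent trials with success probabilities $p_i(v)$. Then
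$$\Delta(v)=\mathbb E\left[\binom{r-1}{k-1}+B\,\mathbf 1_{Z=0}-\binom{r-Z}{k-1}\right].$$
The bracket is zero for $Z\le1$ and at least $B'$ for $Z\ge2$. Let $b(v)\ge b'(v)$ be the two largest of the numbers $1-p_i(v)$. Then $\Delta(v)\ge B'b(v)b'(v)$, so (11) yields
$$m\lesssim\varepsilon N,\qquad\sum_{v\in X}b(v)b'(v)\lesssim\varepsilon.$$

**Step 4: placing the vertices of $X$.** If $b(v)\le1/(2r)$, then $\prod_ip_i(v)\ge1/2$. By (10) there are at most $2r+6$ such vertices, and each has $b'(v)\le\sqrt{b(v)b'(v)}\lesssim\sqrt\varepsilon$. Every other $v\in X$ has $b'(v)\le2r\,b(v)b'(v)$. Hence $\sum_{v\in X}b'(v)\lesssim\sqrt\varepsilon$.

Add each $v\in X$ to a part $W_i$ for which $p_i(v)$ is smallest. The resulting partition has parts of size at least $N/2$. Its number of missing pairs is at most
$$m+n\sum_{v\in X}b'(v)+|X|^2\lesssim\sqrt\varepsilon\,N.$$
For large $C_0$ this is at most $N/20$, so at most $N/10$ vertices are not full. ∎

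## 5. Eulerian complexes

Take $C=4C_0+1$, so that $n\ge r^C$ implies $N\ge\varepsilon^{-4}$.

**Lemma 9.** *A flag Eulerian complex of dimension $2r$ with $n\ge r^C$ vertices has $c_{r+1}\le(r+2+\varepsilon)N^r$.*

*Proof.* Let $\mu=\max(1,a_r)$. Since $\gamma_{r+1}=0$ and $2d-3r=r+2$, equations (3), (4) and (7) give
$$c_{r+1}=(r+2)c_r+O^*(\mu N^{r-1}).$$
If $a_r\ge1$, then $\mu N^r=c_r$, so $\rho_r\lesssim1$, and (7) gives $\mu=1+O^*(1/N)$. Otherwise $\mu=1$. In both cases $c_{r+1}\le(r+2+O^*(1/N))N^r$. ∎

**Proof of Theorem 2.** Since $t_k\le T_k$, the hypothesis gives $\gamma_k(M)\ge t_k-\varepsilon T_k/N$. Lemma 9 and Proposition 8 provide a good partition. By Proposition 6, the clique complex of $H_0$ is the required balanced flag complex. ∎

**Proof of Theorem 1.** Suppose $\gamma_k(M)\ge t_k$ for some $2\le k\le r$. As above, $M$ has a good partition. By Proposition 6, $\gamma_k(M)=t_k$ and $M$ is a Turán join.

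The numbers $\gamma_0=1$ and $\gamma_1=n-2d$ depend only on $n$ and $r$. By (2), each $c_j$ is a nonnegative combination of $\gamma_0,\dots,\gamma_r$, and the coefficient of $\gamma_2$ is positive for $2\le j\le d$. The face number inequalities follow, and equality in one of them forces $\gamma_2=t_2$. Conversely, Turán joins attain all the bounds, by Section 2. ∎

**Proof of Corollary 3.** Apply Theorem 1 to the suspension $S^0*M$, with $N=(n+2)/r$. This bounds the $\gamma$-numbers of $M$. It also bounds the face numbers, because $c(M;x)=\sum_{k\le r}\gamma_ky^k(1+2x)^{2r-2k}$.

In particular, $f_{2r-1}(M)=\sum_k4^{r-k}\gamma_k$. Since every $\gamma_k$ is at most $t_k$, the hypothesis on facets gives $\gamma_r\ge t_r-\varepsilon N^{r-1}$. Apply Lemma 9 and Proposition 8 to the suspension, and then delete the two suspension vertices. This gives a good partition of $M$.

By Lemma 5 there are edges $\tau_i\subseteq P_i$. Their union is a facet, so the link of $\bigcup_{j\ne i}\tau_j$ is exactly $M[V_i]$. Hence each $M[V_i]$ is a cycle, and $M$ is a subcomplex of the sphere $M[V_1]*\dots*M[V_r]$, of the same dimension. Every ridge of $M$ lies in two facets of $M$, and the facets of this sphere are connected through ridges. So $M$ is the whole sphere. ∎

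## 6. Manifolds

For semi-Eulerian complexes, $\gamma_{r+1}$ need not vanish, so Lemma 9 needs a replacement. In this section $r$ is fixed and $n\to\infty$. We use the removal lemma [5]: if an $n$-vertex graph has $o(n^s)$ cliques of a fixed size $s$, then there is a set of $o(n^2)$ edges containing an edge of each of them.

**Lemma 10.** *Let $M$ be a flag semi-Eulerian complex of dimension $2r$ with $\gamma_k(M)\ge t_k$ for some $2\le k\le r$. Then $c_{r+1}\le(r+2+o(1))N^r$.*

*Proof.* The link $L$ of an edge has $c(L;x)=(1+2x)\sum_{i\le r-1}F_iy^i$. Comparing coefficients successively gives $F_i=c_i(L)+O(n^{i-1})$. So $L$ has $O(n^{r-1})$ faces, and
$$c_{2r-1}(L)=2c_{r-1}(L)+O(n^{r-2}).\tag{12}$$

Thus each edge of $M$ lies in $O(n^{r-1})$ cliques of size $r+2$, and $c_{r+2}=O(n^{r+1})$. By the removal lemma, $c_{r+2}\le o(n^2)\cdot O(n^{r-1})$. Purity gives $c_{r+1}\le(r+2)c_{r+2}$, so
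$$\lambda=1+c_{r+1}/N^r=o(n).$$
Lemma 7 now gives $c_r=(1+o(1))N^r$ and a partition with $\ell=O(\lambda n)$ inside edges.

A facet with $s_i$ vertices in the $i$th part contains $\sum_i\binom{s_i}2\ge\sum_i(2s_i-3)=r+2$ inside edges. By (12),
$$(r+2)c_{2r+1}\le2\sum_{\tau\text{ inside}}c_{r-1}(\operatorname{lk}\tau)+O(\ell n^{r-2}).$$
The sum counts each $(r+1)$-clique once for each of its inside edges. A clique with more than one inside edge contains two disjoint inside edges or a triangle of inside edges. A graph with $\ell$ edges has $O(\ell^{3/2})$ triangles. So the number of such $(r+1)$-cliques is $O(\ell^2n^{r-3}+\ell^{3/2}n^{r-2})=o(\lambda n^r)$. Hence
$$(r+2)c_{2r+1}\le2c_{r+1}+o(\lambda n^r).\tag{13}$$

Applying (1) to the vertex links shows that the derivative of $c(M;x)$ has the form
$$c'(M;x)=\sum_vc(\operatorname{lk}v;x)=\sum_{i\le r}A_iy^i.\tag{14}$$
Comparing coefficients gives $A_i=(i+1)c_{i+1}+O(n^i)$ and $A_r=(2r+1)c_{2r+1}$. The coefficient of $x^r$ then gives
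$$(r+1)c_{r+1}=(2r+1)c_{2r+1}+r(r-1)c_r+O(n^{r-1}).$$
Multiply by $r+2$ and use (13). Since $(r+1)(r+2)-2(2r+1)=r(r-1)>0$, we obtain
$$c_{r+1}\le(r+2)c_r+o(\lambda n^r).$$
That is, $\lambda-1\le r+2+o(\lambda)$. So $\lambda$ is bounded, and the lemma follows. ∎

**Proof of Theorem 4.** For large $n$, Lemma 10 and Propositions 8 and 6 give $\gamma_k(M)\le t_k$ for $2\le k\le r$, with equality only for Turán joins. Write
$$c(M;x)=\sum_{k\le r}\gamma_ky^k(1+2x)^{d-2k}+\Psi(x).$$
By (2), $x^{r+1}$ divides $\Psi$. So the claims about $f_1,\dots,f_{r-1}$ follow as in Theorem 1.

By (14), $\Psi'$ is invariant under $x\mapsto-1-x$. It is divisible by $x^r$ and has degree at most $2r$, so $\Psi'=\kappa y^r$ for a constant $\kappa$. Moreover,
$$2-\chi(M)=\Psi(-1)=(-1)^{r+1}\kappa\int_0^1t^r(1-t)^r\,dt.$$
If $(-1)^r(\chi(M)-2)\le0$, then $\kappa\le0$, and all coefficients of $\Psi$ are nonpositive. The remaining inequalities follow, and equality again forces $\gamma_2=t_2$. ∎
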